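\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\miss}{miss}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A local necessary and sufficient condition for $k$-transversals}
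\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A35}

\begin{abstract}
McGinnis and Sadovek characterized the families of convex sets in $\R^d$ or $\C^d$ that have a $k$-transversal by comparing them with one global point configuration. We show that neither convexity nor a global configuration is needed: it is enough that small subfamilies carry compatible spaces of configurations, each with one vanishing homotopy group. The size of these subfamilies is optimal, and the theorem has a matroidal form. As applications, we prove that the Hadwiger number for line transversals to disjoint balls in $\R^d$ is exactly $2d-1$, and that the Helly number for line transversals to disjoint unit balls is exactly $4d-4$ for all $d\ge3$. We also obtain a Hadwiger-type theorem for lines and disjoint open convex sets in $\R^3$, and show that it fails in every higher dimension.
\end{abstract}

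\maketitle

\section{Introduction}

By Helly's theorem \cite{Helly}, one can decide whether finitely many convex sets in $\R^d$ have a common point by inspecting them $d+1$ at a time. Geometric transversal theory asks for similar criteria for a \emph{$k$-transversal}, that is, a $k$-flat meeting all the sets. When $k>0$, small subfamilies must not only have transversals, but have transversals that agree with each other. The first result of this kind expresses the agreement by an ordering.

\begin{theorem}[Hadwiger \cite{Hadwiger}]
Let $\F$ be a finite, linearly ordered family of pairwise disjoint convex sets in the plane. If every three or fewer members are met by a line in the given order, then $\F$ has a line transversal.
\end{theorem}

Goodman, Pollack and Wenger \cite{GP,Wenger,PW} extended this to hyperplanes in $\R^d$. The problem of finding a criterion for every $k$, raised in \cite{GP}, was solved by McGinnis \& Sadovek \cite{MS}, and Sadovek \cite{Sadovek} then proved colorful and matroidal versions. These last results, which we recall in Section \ref{sec:earlier}, require one map $\phi$ from the whole family to a $k$-dimensional space, against which all small subfamilies are tested. This is hard to supply in practice, because transversals of different subfamilies produce different point configurations.

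Our main result allows every small subfamily to have its own configurations, and it applies to sets that are not convex. Throughout, $\FF\in\{\R,\C\}$, flats are $\FF$-affine, $0\le k<d$, and
\[
N=(k+1)(d-k)\dim_\R\FF .
\]
Families are indexed, so members may repeat. Vectors are columns, $x^*$ is the conjugate transpose of $x$, and $\hat x=(x,1)$.

\begin{definition}[\cite{MS}]\label{def:consistent}
Convex sets $Q_1,\dots,Q_m\subseteq\FF^d$ are \emph{dependency consistent} with points $\phi_1,\dots,\phi_m\in\FF^k$ if the following holds. Whenever $a_1,\dots,a_m\in\FF^{d-k}$ are not all zero and $\sum_i a_i\hat\phi_i^{\,*}=0$, there are $q_i\in Q_i$ and real $r_i\ge0$ such that the $r_ia_i$ are not all zero and $\sum_i r_ia_i\hat q_i^{\,*}=0$.
\end{definition}

Each of these matrix equations is a list of $d-k$ affine dependencies. Now let $\sigma$ be a finite family of arbitrary subsets of $\FF^d$. A \emph{model} of $\sigma$ is a tuple $(\phi_F,Q_F)_{F\in\sigma}$, where $\phi_F\in\FF^k$, the set $Q_F\subseteq F$ is nonempty, compact and convex, and the $Q_F$ are dependency consistent with the $\phi_F$. We topologize models using the Hausdorff metric.

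\begin{definition}\label{def:local}
A finite family $\F$ of subsets of $\FF^d$ is \emph{locally dependency consistent} if one can assign to every $\sigma\subseteq\F$ with $1\le|\sigma|\le N+1$ a nonempty set $R(\sigma)$ of models of $\sigma$ such that:
\begin{itemize}
\item[(L1)] if $\sigma\subseteq\tau$, then every model in $R(\tau)$ restricts to a model in $R(\sigma)$;
\item[(L2)] if $|\sigma|\le N$, then every continuous map $S^{N-|\sigma|}\to R(\sigma)$ is null-homotopic.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
A finite family of arbitrary subsets of $\FF^d$ has a $k$-transversal if and only if it is locally dependency consistent. For all $k$, $d$ and $\FF$, the bound $|\sigma|\le N+1$ cannot be lowered, even for families of polytopes.
\end{theorem}

The theorem of McGinnis \& Sadovek is the case in which $Q_F=F$ and every $R(\sigma)$ is a single point. The freedom to use larger spaces $R(\sigma)$ has concrete consequences for line transversals. The first concerns balls, which are always closed.

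\begin{theorem}\label{thm:hadwiger}
Let $\F$ be a finite, linearly ordered family of pairwise disjoint balls of arbitrary radii in $\R^d$, $d\ge2$. If every $2d-1$ or fewer members are met by a line in the given order, then $\F$ has a line transversal.
\end{theorem}

This was known with $2d$ in place of $2d-1$ \cite{CGHP,BGP}, and it is false with $2d-2$, even for unit balls \cite{CGH12}. The remaining case was left open in \cite{CGH12} and raised again in \cite[Section 5]{MS}.

For unit balls one can dispense with the ordering. Let $h_d$ be the least integer such that a finite family of pairwise disjoint unit balls in $\R^d$ has a line transversal whenever every $h_d$ or fewer of its members have one. In 1957, Danzer \cite{Danzer} proved that $h_2=5$ and posed the problem in higher dimensions. Holmsen, Katchalski \& Lewis \cite{HKL} showed that $h_3$ is finite. The best bounds we are aware of are $2d-1\le h_d\le4d-1$ \cite{CGH12,CGHP}, and $h_d\le4d-2$ for $d\ge6$ \cite{CGG}. We determine the exact value.

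\begin{theorem}\label{thm:helly}
For every $d\ge3$ we have $h_d=4d-4$.
\end{theorem}

Finally, one may ask whether higher homotopy groups are really needed, or whether connectedness would do. We answer this for lines and disjoint convex sets. Let $D(\sigma)\subseteq S^{d-1}$ be the set of unit vectors parallel to a line transversal of $\sigma$. Call $\F$ \emph{$h$-coherent} if one can choose a connected component $E(\sigma)$ of $D(\sigma)$ for every $\sigma\subseteq\F$ with $2\le|\sigma|\le h$, so that $E(\tau)\subseteq E(\sigma)$ whenever $\sigma\subseteq\tau$.

\begin{theorem}\label{thm:components}
Consider finite families of pairwise disjoint, nonempty, open convex sets in $\R^d$.
\begin{itemize}
\item[(i)] If $d\in\{2,3\}$, such a family has a line transversal if and only if it is $(2d-1)$-coherent.
\item[(ii)] If $d\ge4$, then for every $h$ there is an $h$-coherent family with no line transversal.
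\end{itemize}
\end{theorem}

Part (i) contrasts with the result of Holmsen \& Matou\v{s}ek \cite{HM} that orderings alone give no Hadwiger theorem in $\R^3$.

\subsection*{Overview}

Section \ref{sec:earlier} recalls the earlier criteria. In Section \ref{sec:main} we prove a matroidal form of Theorem \ref{thm:main}. We use the nearest-point test map of \cite{MS}, and the new step is to glue the local models into one that varies continuously with the flat being tested. Section \ref{sec:balls} contains the proofs of Theorems \ref{thm:hadwiger} and \ref{thm:helly}, and Section \ref{sec:components} that of Theorem \ref{thm:components}.

\section{The McGinnis--Sadovek theorem and its matroidal analogue}\label{sec:earlier}

We state the two results that our main theorem extends. Neither is used in its proof.

\begin{theorem}[McGinnis--Sadovek \cite{MS}]\label{thm:MS}
A finite family $\F$ of compact convex sets in $\FF^d$ has a $k$-transversal if and only if there is a map $\phi\colon\F\to\FF^k$ such that every subfamily with at most $N+1$ members is dependency consistent with its image.
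\end{theorem}

For $\FF=\R$, the cases $k=0$ and $k=d-1$ are the theorems of Helly and of Goodman, Pollack and Wenger. In \cite{MS}, compactness is assumed in the course of the proof rather than in the statement. It cannot be omitted; see Remark \ref{rem:compact}.

\begin{theorem}[Sadovek \cite{Sadovek}]\label{thm:Sadovek}
Let $M$ be a matroid on a finite family $\F$ of compact convex sets in $\FF^d$, and let $\phi\colon\F\to\FF^k$. If every independent subfamily is dependency consistent with its image, then some $\G\subseteq\F$ has a $k$-transversal and a complement of rank at most $N$.
\end{theorem}

This extends theorems of Kalai \& Meshulam \cite{KM} for points and of Holmsen (see \cite{CGH24}) for hyperplanes. Sadovek also allows $\phi$ to take values in $\FF^r$ with $r<k$, and then bounds the rank by $(r+1)(d-k)\dim_\R\FF$. That version follows from the one above by projecting to $\FF^{d-k+r}$ and pulling back an $r$-transversal.

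As in those works, we use the topology of matroids. The independent sets of a matroid of rank $m\ge1$ form a simplicial complex that is homotopy equivalent to a wedge of $(m-1)$-spheres \cite{Bjorner}. Here a point counts as a wedge of no spheres. Skeleta, links and induced subcomplexes of matroid complexes are again matroid complexes.

Condition (L2) also has a precedent. Montejano \cite{Montejano} proved a topological Helly theorem that requires only one vanishing homology group for each intersection, and applied it to transversals. His hypothesis concerns the space of all transversals of a subfamily. Ours concerns a space that we are free to choose, which matters because the space of all transversals is often disconnected.

\section{The main result}\label{sec:main}

\begin{definition}
Let $M$ be a matroid on $\F$. We call $\F$ \emph{locally dependency consistent over $M$} if it satisfies Definition \ref{def:local} with $\sigma$ and $\tau$ ranging over independent sets only.
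\end{definition}

\begin{remark}\label{rem:affine}
Affine maps preserve affine dependencies. Thus, if $A\colon\FF^k\to\FF^d$ is affine and $Q_F\subseteq F$ are compact convex sets with $A(\phi_F)\in Q_F$, then $(\phi_F,Q_F)_{F\in\sigma}$ is a model: take $q_F=A(\phi_F)$ and $r_F=1$.
\end{remark}

Let $\Gr$ be the Grassmannian of $(d-k)$-dimensional linear subspaces of $\FF^{d+1}$, a closed manifold of real dimension $N$. Write $\proj_V$ for the orthogonal projection onto $V\in\Gr$. We need the following standard fact, which also underlies the central transversal theorem \cite{ZV,Dolnikov}.

\begin{lemma}\label{lem:zero}
Let $s\colon\Gr\to\FF^{(d+1)\times(k+1)}$ be continuous, and suppose that the columns of $s(V)$ lie in $V$ for every $V$. Then $s$ has a zero.
\end{lemma}

\begin{proof}
The map $s$ is a section of the sum of $k+1$ copies of the tautological bundle, which has real rank $N$. The section $s_0(V)=(\proj_Ve_1,\dots,\proj_Ve_{k+1})$ vanishes only at $V_0=\{e_1,\dots,e_{k+1}\}^\perp$. A subspace near $V_0$ is the graph of a linear map $A\colon V_0\to\FF^{k+1}$, and there $s_0=A^*+O(\|A\|^2)$. The zero is therefore nondegenerate, so the mod $2$ Euler number of the bundle is $1$.
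\end{proof}

\begin{theorem}\label{thm:matroid}
Let $\F$ be a finite family of subsets of $\FF^d$ that is locally dependency consistent over a matroid $M$. Then there is a subfamily $\G$ with a $k$-transversal such that $\F\setminus\G$ has rank at most $N$ and is a (possibly empty) union of circuits.
\end{theorem}

In particular, Theorem \ref{thm:Sadovek} follows by taking $R(\sigma)=\{(\phi(F),F)_{F\in\sigma}\}$.

\begin{proof}
If $M$ has rank at most $N$, it is enough to find a transversal to the members that lie in no circuit, and we discard the others. So we may assume that $M$ has rank at least $N+1$ or that $\F$ is independent and nonempty. Let $K$ be the complex of independent sets of size at most $N+1$. In both cases, the link of every nonempty, nonmaximal face $\sigma$ is homotopy equivalent to a wedge of $(N-|\sigma|)$-spheres: it is a matroid complex of rank $N+1-|\sigma|$, or a simplex.

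\smallskip
\emph{Step 1: gluing the models.}
By radial projection, we realize $K$ as
\[
Y=\{y\in[0,1]^\F:\ \supp y\in K,\ \max_Fy_F=1\}.
\]
For a nonempty face $\sigma$, let $Y_\sigma=\{y\in Y:y_F=1\text{ for all }F\in\sigma\}$. If $\sigma$ is maximal, this is a point. Otherwise it is a cone whose apex is the indicator vector of $\sigma$ and whose base $B_\sigma=\bigcup_{\tau\supsetneq\sigma}Y_\tau$ is homeomorphic to the link of $\sigma$. Moreover, $Y_\sigma\cap Y_\tau\subseteq B_\sigma$ unless $\tau\subseteq\sigma$.

Let $\EE$ be the space of all pairs $(\phi,Q)$ with $\phi\in\FF^k$ and $Q\subseteq\FF^d$ nonempty, compact and convex. Scaling contracts $\EE$ to a point. Put
\[
\widetilde R(\sigma)=R(\sigma)\times\EE^{\F\setminus\sigma}\subseteq\EE^\F .
\]
Then $\widetilde R(\sigma)\simeq R(\sigma)$, and (L1) gives $\widetilde R(\tau)\subseteq\widetilde R(\sigma)$ for $\sigma\subseteq\tau$. We construct a continuous map
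\begin{equation}\label{eq:Phi}
\Phi\colon Y\to\EE^\F\quad\text{with}\quad\Phi(Y_\sigma)\subseteq\widetilde R(\sigma)\ \text{ for all nonempty }\sigma\in K
\end{equation}
by downward induction on $|\sigma|$. For maximal $\sigma$, choose any point of $\widetilde R(\sigma)$. Otherwise $\Phi$ already maps $B_\sigma$ into $\widetilde R(\sigma)$. By (L2) and the description of the links, this map is null-homotopic, so it extends over the cone $Y_\sigma$.

\smallskip
\emph{Step 2: a map from the Grassmannian.}
For $F\in\F$, let $C_F$ be the union of the sets $Q_F$ occurring in $\Phi(y)$ for $y\in Y_{\{F\}}$. If $F$ is a loop, let $C_F=\emptyset$. By compactness of $Y_{\{F\}}$ and \eqref{eq:Phi}, $C_F$ is a compact subset of $F$. For $V\in\Gr$, put
\[
\miss(V)=\{F\in\F:\ \proj_V\hat q\ne0\text{ for all }q\in C_F\}.
\]
The set $\{x\in\FF^d:\hat x\in V^\perp\}$ is empty or a $k$-flat, and it meets every $F\notin\miss(V)$. Hence $\F\setminus\miss(V)$ always has a $k$-transversal.

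Suppose that the theorem fails. If $\HH\subseteq\F$ contains some $\miss(V)$, then either $\HH$ has rank at least $N+1$, or it has rank at most $N$ and some member lies in no circuit contained in $\HH$. The induced subcomplex $K[\HH]$ is a matroid complex of rank $N+1$ in the first case and a cone in the second. In both cases it is $(N-1)$-connected.

Since the $C_F$ are compact, the sets $O_V=\{W:\miss(W)\supseteq\miss(V)\}$ form an open cover of $\Gr$. Triangulate $\Gr$ so finely that the closed star of each vertex $v$ lies in some $O_{V_v}$. For a simplex $\Delta$, let $\HH_\Delta$ be the union of $\miss(V_v)$ over its vertices $v$. These families increase with $\Delta$, and $\HH_\Delta\subseteq\miss(V)$ for all $V\in\Delta$. As $\dim\Delta\le N$ and $K[\HH_\Delta]$ is $(N-1)$-connected, induction over skeleta gives a continuous map $f\colon\Gr\to Y$ that sends each $\Delta$ into $K[\HH_\Delta]$. In particular,
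\begin{equation}\label{eq:f}
\supp f(V)\subseteq\miss(V)\qquad\text{for all }V\in\Gr.
\end{equation}

\smallskip
\emph{Step 3: the test map.}
Set
\[
y_F(V)=\min\{1,2f_F(V)\},\qquad w_F(V)=\max\{0,2f_F(V)-1\}.
\]
Then $y(V)\in Y$, and we write $\Phi(y(V))=(\phi_F(V),Q_F(V))_{F\in\F}$. Let $p_F(V)$ be the point of least norm in the compact convex set $\{\proj_V\hat q:q\in Q_F(V)\}$. It depends continuously on $V$. By Lemma \ref{lem:zero}, the map
\[
s(V)=\sum_{F\in\F}w_F(V)\,p_F(V)\,\hat\phi_F(V)^*
\]
vanishes at some $V$. We fix this $V$ and drop it from the notation.

Let $\sigma=\{F:w_F>0\}$. This is a nonempty face of $K$ and $y\in Y_\sigma$, so $(\phi_F,Q_F)_{F\in\sigma}$ is a model by \eqref{eq:Phi}. For $F\in\sigma$ we have $Q_F\subseteq C_F$, and thus $p_F\ne0$ by \eqref{eq:f}. Identify $V$ with $\FF^{d-k}$ and apply Definition \ref{def:consistent} to the vectors $a_F=w_Fp_F$. We obtain $q_F\in Q_F$ and $r_F\ge0$, not all zero, with $\sum_{F\in\sigma}r_Fw_Fp_F\hat q_F^{\,*}=0$. Taking the real part of the trace gives
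\[
0=\sum_{F\in\sigma}r_Fw_F\re\big((\proj_V\hat q_F)^*p_F\big)\ \ge\ \sum_{F\in\sigma}r_Fw_F|p_F|^2\ >\ 0,
\]
where the first inequality is the nearest-point property of $p_F$. This is a contradiction.
\end{proof}

The next lemma is used for both of our lower bounds.

\begin{lemma}\label{lem:circuit}
Let $n\ge1$ and $m=n(k+1)\dim_\R\FF$. There are $a_0,\dots,a_m\in\FF^n$ and $\phi_0,\dots,\phi_m\in\FF^k$ such that the matrices $a_i\hat\phi_i^{\,*}$ sum to zero and any $m$ of them form a real basis of $\FF^{n\times(k+1)}$. The tuple $(\phi_i)$ can be chosen in any nonempty open set.
\end{lemma}

\begin{proof}
The matrices of the form $a\hat\phi^{\,*}$ span $\FF^{n\times(k+1)}$ over $\R$. So the determinant of $m$ of them is a nonzero polynomial in the real coordinates of the $a_i$ and $\phi_i$. For a generic choice of $m+1$ matrices, any $m$ are therefore independent. Their real linear dependency has only nonzero coefficients, which we absorb into the $a_i$.
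\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\F$ has a $k$-transversal, parametrized by an affine map $A$. Choose $\phi_F$ with $A(\phi_F)\in F$, and let $R(\sigma)$ consist of the single model $(\phi_F,\{A(\phi_F)\})_{F\in\sigma}$. Then (L1) and (L2) hold. The converse is Theorem \ref{thm:matroid} for the free matroid, which has no circuits.

For optimality, apply Lemma \ref{lem:circuit} with $n=d-k$, so that $m=N$. The real linear functionals $\xi_i(L)=\re(a_i^*L\hat\phi_i)$ on $\FF^{n\times(k+1)}$ sum to zero, and any $N$ of them are independent. For each $j$, choose $L_j$ with $\xi_i(L_j)=1$ for all $i\ne j$, and put
\[
F_i=\conv\{(\phi_i,L_j\hat\phi_i):j\ne i\}\subseteq\FF^k\times\FF^n,\qquad i=0,\dots,N.
\]
By Remark \ref{rem:affine}, the pairs $(\phi_i,F_i)$ form a model of every proper subfamily. These single models satisfy (L1) and (L2) for $|\sigma|\le N$. The $\phi_i$ affinely span $\FF^k$, so a $k$-transversal to all the $F_i$ would be the graph of a map $x\mapsto L\hat x$. Then $\xi_i(L)=1$ for all $i$, which contradicts $\sum_i\xi_i=0$.
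\end{proof}

\begin{remark}\label{rem:compact}
The compact subsets $Q_F$ are needed even for convex sets, because Theorem \ref{thm:MS} fails without compactness. Let $\FF=\R$, $d=3$ and $k=1$. For $t=-2,\dots,2$, put $a_t=c_t(1,t^2)$, where $(c_t)=(1,-4,6,-4,1)$. The matrices $a_t\hat t^{\,*}$ sum to zero, and any four are independent. Let $z_{\pm1}=\pm(1,-1)$ and $z_t=0$ otherwise, and consider the convex sets
\[
F_t=\{t\}\times Z_t,\qquad Z_t=\{z\in\R^2:\langle a_t,z\rangle>0\}\cup\{z_t\}.
\]
A line transversal is the graph of a map $t\mapsto L\hat t$. The numbers $\langle a_t,L\hat t\rangle\ge0$ sum to zero, so they vanish and $L=0$. Since $0\notin Z_1$, there is no transversal.

Nevertheless, the $F_t$ are dependency consistent with the points $t$. Given $b_t\in\R^2$ with $\sum_t b_t\hat t^{\,*}=0$, it suffices to show that the convex set $\{\sum_tb_ty_t^*:y_t\in Z_t\}$ contains $0$. If it does not, some linear functional is nonnegative and not identically zero on it. Write its values as $\sum_t\langle Bb_t,y_t\rangle$ with $B\in\R^{2\times2}$. Each summand is bounded below on $Z_t$, so $Bb_t=\mu_ta_t$ with $\mu_t\ge0$ not all zero. From $\sum_t\mu_ta_t\hat t^{\,*}=0$, all $\mu_t$ equal some $\mu>0$. Hence $B$ is invertible and $\sum_tb_tz_t^*=\mu B^{-1}\sum_ta_tz_t^*=0$, a contradiction.
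\end{remark}

\section{The Hadwiger and Helly numbers of disjoint balls}\label{sec:balls}

From now on $\FF=\R$ and $k=1$, so $N=2d-2$. For disjoint convex sets, Theorem \ref{thm:main} gives a criterion in terms of directions alone.

\begin{lemma}\label{lem:lines}
Let $\F$ be a finite family of pairwise disjoint nonempty convex sets in $\R^d$, all open or all compact. Suppose that there are contractible sets $E(\sigma)\subseteq D(\sigma)$, for $2\le|\sigma|\le2d-1$, with $E(\tau)\subseteq E(\sigma)$ whenever $\sigma\subseteq\tau$. Then $\F$ has a line transversal.
\end{lemma}

\begin{proof}
If the sets are compact, their open $\eps$-neighborhoods satisfy the hypothesis with the same $E(\sigma)$ for small $\eps$, and a limit of transversals as $\eps\to0$ is a transversal. So assume that they are open. For $|\sigma|\ge2$, let
\[
P(\sigma)=\{(v,b,t)\in E(\sigma)\times\R^d\times\R^\sigma:\ b+t_Fv\in F\text{ for all }F\in\sigma\}.
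\]
The projection $P(\sigma)\to E(\sigma)$ has nonempty convex fibers, and a pair $(b,t)$ that works for $v$ works for all nearby directions. A partition of unity gives a continuous section, onto which $P(\sigma)$ deformation retracts along the fibers. Thus $P(\sigma)$ is contractible.

By Remark \ref{rem:affine}, each point of $P(\sigma)$ gives a model $(t_F,\{b+t_Fv\})_{F\in\sigma}$. Let $R(\sigma)$ be the set of these models. The $t_F$ are distinct because the sets are disjoint, so $v$ and $b$ can be recovered continuously from the model. Hence $R(\sigma)\cong P(\sigma)$. Finally, let $R(\{F\})=\{(t,\{q\}):t\in\R,\ q\in F\}$, which is also contractible. Now (L1) and (L2) hold, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hadwiger}]
Let $E(\sigma)$ be the set of directions of oriented lines that meet $\sigma$ in the given order. For $2\le|\sigma|\le2d-1$, it is nonempty and lies in an open hemisphere. Borcea, Goaoc \& Petitjean \cite{BGP} proved that, for disjoint balls, this set is a convex subset of $S^{d-1}$. So it is contractible, and Lemma \ref{lem:lines} applies.
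\end{proof}

To remove the ordering, we follow the general plan of \cite{HKL,CGN,CGHP} and use the fact that unit balls can be met in very few orders. We need three results on pairwise disjoint unit balls in $\R^d$. The first is due to Cheong, Goaoc \& Na \cite[Lemma 7]{CGN}, and the other two to Ha, Cheong, Goaoc \& Yang \cite{HCGY}. Lower-case letters denote centers.
\begin{itemize}
\item[(U1)] If an oriented line meets $A,B,C$ in this order, its angle with $c-a$ is less than $\pi/4$.
\item[(U2)] If the angle between two lines lies in $(\pi/4,\pi/2]$, at most six of the balls meet both.
\item[(U3)] If a line meets $A,B,C,E$ in this order, then $|a-e|>|b-c|$.
\end{itemize}
The following consequence is implicit in \cite{HCGY}.

\begin{lemma}\label{lem:swap}
Suppose that two oriented lines at angle at most $\pi/2$ are transversals to a family of at least seven disjoint unit balls. Then their angle is at most $\pi/4$, and the orders they induce disagree on at most one pair.
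\end{lemma}

\begin{proof}
The first claim is (U2). A transversal with direction $v$ orders the balls by the inner products of their centers with $v$. So, by (U1), two balls that are not consecutive on the first line appear in the same order on the second. Two reversed pairs thus cannot share a ball, since reversing $AB$ and $BC$ would reverse $AC$. Two disjoint reversed pairs would give the orders $ABCE$ and $BAEC$, which contradicts (U3).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:helly}]
By induction, it suffices to find a transversal when $m=|\F|\ge4d-3$ and every $\F\setminus\{X\}$ has a transversal $\ell_X$. Since $d\ge3$, any two of these subfamilies share $m-2\ge7$ balls. Orient one of the lines, and orient the others to make angle at most $\pi/2$ with it. By Lemma \ref{lem:swap}, these angles are at most $\pi/4$, so all pairwise angles are at most $\pi/2$. Let $\prec_X$ be the order that $\ell_X$ induces on $\F\setminus\{X\}$. By the lemma again, any two of these orders disagree on at most one pair.

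Each pair of balls is compared by $m-2$ of the orders. Define a relation $\prec$ by majority vote, breaking ties arbitrarily. We claim that if $|\sigma|\le2d-1$, then $\prec$ coincides on $\sigma$ with $\prec_X$ for some $X\notin\sigma$.

Restrict the orders $\prec_X$ with $X\notin\sigma$ to $\sigma$. Two distinct restrictions differ by a transposition and so have opposite parity. Hence there are at most two distinct restrictions, and they agree on all pairs but at most one. The number of $X\notin\sigma$ is at least
\[
m-2d+1>\frac{m-2}{2},
\]
so $\prec$ follows the restrictions wherever they agree. On the remaining pair, if there is one, $\prec$ follows one of the two. This proves the claim.

For $|\sigma|=3$, the claim shows that $\prec$ is a linear order. For general $\sigma$, it gives the hypothesis of Theorem \ref{thm:hadwiger}.
\end{proof}

For the lower bound, we use two almost touching balls to force a transversal to tilt one way or the other. Each tilt is then blocked by its own group of $2d-3$ balls. The first-order analysis of balls tangent to a line is in the spirit of \cite{CGH12}.

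\begin{proof}[Proof of the lower bound in Theorem \ref{thm:helly}]
Lemma \ref{lem:circuit} with $n=d-2$ gives $2d-3$ nonzero vectors $a_i\in\R^{d-2}$ and distinct positive numbers $\phi_i$. For large $c$, put
\[
t_i=c\,\phi_i,\qquad\eta_i=\sqrt{1-t_i^{-2}}\ \frac{a_i}{|a_i|},\qquad y_i=(-1/t_i,\eta_i)\in\R\times\R^{d-2},
\]
so that $|y_i|=1$. Let the weights $\lambda_i>0$ be proportional to $|a_i|/|\eta_i|$ and sum to $1$. Then
\begin{equation}\label{eq:balance}
\sum_i\lambda_i\eta_i=\sum_i\lambda_it_i\eta_i=0 .
\end{equation}
The weights have positive limits as $c\to\infty$. So we can fix $c$ such that the numbers $0$ and $\pm t_i$ are pairwise more than $2$ apart and
\begin{equation}\label{eq:variance}
\sum_i\lambda_i(t_i-\bar t)^2\ge2,\qquad\text{where }\bar t=\sum_i\lambda_it_i .
\end{equation}
Any $2d-4$ of the vectors $(\eta_i,t_i\eta_i)$ are independent. Thus for each $j$ there are $b_j,v_j\in\R^{d-2}$ with $\langle\eta_i,b_j+t_iv_j\rangle=1$ for all $i\ne j$.

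We will choose first $\delta\in(0,1/2)$ and then $\eps\in(0,\delta)$ sufficiently small. Put $\rho=1-(1-\delta)\eps$. In $\R^{d-1}\times\R$, consider the unit balls
\[
A^\pm\ \text{ centered at }\big(\pm\sqrt{1+\eps^2}\,e_1,\,0\big),\qquad B_i^\pm\ \text{ centered at }(\rho y_i,\,\pm t_i).
\]
These $4d-4$ balls are pairwise disjoint, and the family is symmetric under reflection of the last coordinate. If a line is the graph of $P(t)=p+tu$, its squared distance from a point $(y,t)$ is
\begin{equation}\label{eq:distance}
|P(t)-y|^2-\frac{\langle P(t)-y,u\rangle^2}{1+|u|^2}\ \ge\ \frac{|P(t)-y|^2}{1+|u|^2}.
\end{equation}

\smallskip
\emph{The family has no transversal.}
A transversal meets both $B_i^+$ and $B_i^-$, so it is such a graph. Write $p=(\alpha,b)$ and $u=(\beta,v)$ in $\R\times\R^{d-2}$. Applying \eqref{eq:distance} to $A^\pm$ gives $2|\alpha|\le|u|^2$. Moreover, after projecting along the line, the centers of $A^\pm$ are at most $2$ apart. That is,
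\[
(1+\eps^2)\,\frac{1+|v|^2}{1+\beta^2+|v|^2}\le1,
\]
and so $|\beta|\ge\eps$. By symmetry, we may assume $\beta\ge\eps$. Applying \eqref{eq:distance} to $B_i^+$ gives
\[
|P(t_i)|^2-2\rho\langle y_i,P(t_i)\rangle\le1-\rho^2+|u|^2 .
\]
We average these inequalities with the weights $\lambda_i$. By \eqref{eq:variance} and \eqref{eq:balance},
\[
\sum_i\lambda_i|P(t_i)|^2\ge2|u|^2,\qquad
-\sum_i\lambda_i\langle y_i,P(t_i)\rangle=\beta+\alpha\sum_i\frac{\lambda_i}{t_i}\ge\eps-\frac{|u|^2}{2}.
\]
Hence $2\rho\eps\le1-\rho^2\le2(1-\delta)\eps$. This is impossible, since $\rho>1-\eps>1-\delta$.

\smallskip
\emph{Every proper subfamily has a transversal.}
Now take $p=\eps(\alpha,b)$ and $u=\eps(\beta,v)$, with $\alpha,\beta,b,v$ independent of $\eps$. By \eqref{eq:distance}, the squared distance to the center of $B_i^\pm$ is $1-2\eps\kappa_i^\pm+O(\eps^2)$, where
\[
\kappa_i^\pm=1-\delta-\frac{\alpha}{t_i}\mp\beta+\langle\eta_i,b\pm t_iv\rangle .
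\]
So the line meets $B_i^\pm$ if $\kappa_i^\pm>0$ and $\eps$ is small.

To omit $A^-$, take $\alpha=1$ and let $\beta,b,v$ be zero. All $\kappa_i^\pm$ are positive, and the distance to the center of $A^+$ is $\sqrt{1+\eps^2}-\eps<1$. To omit $A^+$, take $\alpha=-1$ instead.

To omit $B_j^+$, take $\alpha=0$, $\beta=1+\delta$ and $(b,v)=3\delta(b_j,v_j)$. Then $\kappa_i^+=\delta$ for $i\ne j$, and $\kappa_i^-=2+O(\delta)$ for all $i$. By \eqref{eq:distance}, the squared distance to the center of $A^\pm$ is
\[
1+\eps^2\big(1+9\delta^2|b_j|^2-(1+\delta)^2\big)+O(\eps^3),
\]
which is less than $1$ when $\delta$, and then $\eps$, are small. The case of $B_j^-$ follows by symmetry. Therefore $h_d\ge4d-4$.
\end{proof}

\section{Hadwiger's theorem in dimensions three and four}\label{sec:components}

The positive half of Theorem \ref{thm:components} rests on a result of Cheong, Goaoc \& Holmsen \cite[Theorem 1.3]{CGH24}: for a finite family of at least two disjoint open convex sets in $\R^3$, each connected component of the space of line transversals is acyclic.

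\begin{proof}[Proof of Theorem \ref{thm:components}(i)]
If $\F$ has a transversal with direction $v$, let $E(\sigma)$ be the component containing $v$. For the converse, by Lemma \ref{lem:lines} it suffices to show that the components of $D(\sigma)$ are contractible when $|\sigma|\ge2$.

The set $D(\sigma)$ is open, and it contains no direction parallel to a hyperplane separating two members of $\sigma$. Thus each component $E$ is a connected open subset of an open hemisphere. For $d=2$ it is an arc. For $d=3$, the transversals with direction in $E$ form a component of the space of transversals. This component projects onto $E$ with convex fibers, and it is homotopy equivalent to $E$ by the argument in Lemma \ref{lem:lines}. So $E$ is an acyclic planar domain, and hence an open disk.
\end{proof}

Many counterexamples for line transversals force the lines to lie on a ruled quadric; see for instance \cite{HM,JT}. For the negative half we use a cubic hypersurface.

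\begin{lemma}\label{lem:universal}
Let $S_1,\dots,S_m$, with $m\ge5$, be nonempty compact subsets of a closed square $\Sigma$. There are pairwise disjoint compact convex sets $C_1,\dots,C_m\subseteq\R^4$ and a smooth embedding $x\mapsto\ell_x$ of $\Sigma$ into the space of lines such that $\ell_x$ meets $C_i$ for all $x\in S_i$, and every line transversal to $C_1,\dots,C_m$ is of the form $\ell_x$ with $x\in S_1\cap\dots\cap S_m$.
\end{lemma}

\begin{proof}
Use coordinates $(t,z)\in\R\times\R^3$ with $z=(z_0,z_1,z_2)$, and put
\[
\nu(t)=(1,t,t^2),\qquad\psi(z)=(z_0-z_2)(z_0-9z_2),\qquad g(t,z)=\langle\nu(t),z\rangle+\psi(z).
\]
The hypersurface $H=\{g=0\}$ contains the $t$-axis. The restriction of $g$ to a line $z=b+tv$ is a polynomial in $t$ of degree at most three. As a function of $(b,v)$, this polynomial has derivative $(b,v)\mapsto\langle\nu(t),b+tv\rangle$ at the origin, which has rank four. So the lines in $H$ near the $t$-axis form a smooth surface $\Lambda$. Its tangent plane at the $t$-axis is given by $\langle\nu(t),b+tv\rangle\equiv0$.

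Let $t_i=2i-6$. The orthogonal complement of $\nu(t_i)$ and $\nu'(t_i)$ is spanned by $(t_i^2,-2t_i,1)$, where $\psi$ takes the nonzero value $(t_i^2-1)(t_i^2-9)$. Let $\theta_i$ be its sign, so $(\theta_1,\dots,\theta_5)=(1,-1,1,-1,1)$. Fix $c>0$ so large that all the quadratic forms
\[
\omega_i(z)=\theta_i\psi(z)+c\langle\nu(t_i),z\rangle^2+c\langle\nu'(t_i),z\rangle^2
\]
are positive definite. Let $\Pi_i$ be the hyperplane $t=t_i+\theta_ic\langle\nu'(t_i),z\rangle$, with coordinates $z$. On $\Pi_i$ we have
\[
\theta_ig+cg^2=\theta_i\langle\nu(t_i),z\rangle+\omega_i(z)+O(|z|^3).
\]
This function is therefore strictly convex on a small ball $U_i\subseteq\Pi_i$ around $(t_i,0)$. It vanishes on $H$ and is at least $\theta_ig$, so
\begin{equation}\label{eq:cap}
\theta_ig<0\ \text{ on }(\conv X)\setminus X,\qquad\text{for every }X\subseteq H\cap U_i .
\end{equation}

Near the $t$-axis, define $\pi_i\colon\Lambda\to\Pi_i$ by $\pi_i(\ell)=\ell\cap\Pi_i$. Its derivative at the $t$-axis is $(b,v)\mapsto b+t_iv$. A tangent vector in the kernel satisfies $(t-t_i)\langle\nu(t),v\rangle\equiv0$, and so it is zero. We may thus shrink $\Lambda$ so that every $\pi_i$ is injective. Next, shrink the $U_i$ so that $|t-t_i|<1$ on $U_i$, and so that every line in $H$ meeting $U_1$ and $U_2$ belongs to $\Lambda$. Finally, embed $\Sigma$ smoothly in $\Lambda$, so close to the $t$-axis that $\pi_i(\ell_x)\in U_i$ for all $i$ and $x$. Put
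\[
X_i=\{\pi_i(\ell_x):x\in S_i\},\qquad C_i=\conv X_i\subseteq U_i .
\]
The $C_i$ are compact and pairwise disjoint, and $\ell_x$ meets $C_i$ for $x\in S_i$.

Let $\ell$ be a transversal. It meets $C_1,\dots,C_5$ at points with $t$-coordinates $s_1<\dots<s_5$. The polynomial $G=g|_\ell$ has degree at most three in $t$, so
\[
\sum_{i=1}^5\frac{G(s_i)}{\prod_{j\ne i}(s_i-s_j)}=0 .
\]
The $i$th denominator has sign $\theta_i$, so by \eqref{eq:cap} no term is positive. Hence $G$ has five zeros and vanishes identically. Thus $\ell\subseteq H$, and so $\ell\in\Lambda$. For every $i$, \eqref{eq:cap} now gives $\pi_i(\ell)\in C_i\cap H=X_i$. Since the $\pi_i$ are injective, $\ell=\ell_x$ for a point $x$ that lies in every $S_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:components}(ii)]
We may assume $h\ge2$. Let $\Sigma=[0,h]^2$, and for each integer point $p\in\Sigma$ let $S_p=\{x\in\Sigma:\|x-p\|_\infty\ge1\}$. These sets have no common point, so the sets $C_p\subseteq\R^4\subseteq\R^d$ of Lemma \ref{lem:universal} have no transversal. By compactness, their open $\eps$-neighborhoods in $\R^d$ are disjoint and have no transversal for small $\eps$. Let $\F$ be the family of these neighborhoods.

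For a set $\sigma$ of at most $h$ integer points, let $T(\sigma)$ be the union of those segments $\{j\}\times[0,h]$ and $[0,h]\times\{j\}$, $j=0,\dots,h$, that contain no point of $\sigma$. There is at least one segment of each kind, so $T(\sigma)$ is nonempty and connected. It lies in $S_p$ for every $p\in\sigma$, and it shrinks as $\sigma$ grows. Orient the lines $\ell_x$ by increasing $t$, and let $E(\sigma)$ be the component of $D(\sigma)$ containing the directions of the $\ell_x$ with $x\in T(\sigma)$. This choice shows that $\F$ is $h$-coherent.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item Using Theorem \ref{thm:matroid} for a partition matroid in the proof of Lemma \ref{lem:lines} gives a colorful form of Theorem \ref{thm:hadwiger}. Suppose that an ordered family of disjoint balls is split into $2d-1$ nonempty color classes, and that every choice of one ball from each class is met by a line in the given order. Then some class has a line transversal.

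\item Jiang \& Tancer \cite{JT} showed that the acyclicity theorem of \cite{CGH24} fails in $\R^6$. Taking $S_1=\dots=S_5$ to be a circle in Lemma \ref{lem:universal} gives five disjoint compact convex sets in $\R^4$ whose transversals form a smoothly embedded circle. This circle is a retract of a neighborhood in the space of lines. So, as in \cite{JT}, it remains homologically nontrivial when the sets are replaced by small open neighborhoods. Acyclicity therefore fails already in dimension four.

\item Anderson \& Wenger \cite{AW} showed that, for hyperplane transversals, the point configuration can be replaced by an acyclic oriented matroid, which need not be realizable. We do not know a common generalization of their theorem and Theorem \ref{thm:main}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AW} L. Anderson and R. Wenger, \emph{Oriented matroids and hyperplane transversals}, Adv. Math. 119 (1996), 117--125.

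\bibitem{Bjorner} A. Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in Matroid Applications, Cambridge Univ. Press, 1992, 226--283.

\bibitem{BGP} C. Borcea, X. Goaoc and S. Petitjean, \emph{Line transversals to disjoint balls}, Discrete Comput. Geom. 39 (2008), 158--173.

\bibitem{CGH12} O. Cheong, X. Goaoc and A. Holmsen, \emph{Lower bounds to Helly numbers of line transversals to disjoint congruent balls}, Israel J. Math. 190 (2012), 213--228.

\bibitem{CGH24} O. Cheong, X. Goaoc and A. Holmsen, \emph{Some new results on geometric transversals}, Discrete Comput. Geom. 72 (2024), 674--703.

\bibitem{CGHP} O. Cheong, X. Goaoc, A. Holmsen and S. Petitjean, \emph{Helly-type theorems for line transversals to disjoint unit balls}, Discrete Comput. Geom. 39 (2008), 194--212.

\bibitem{CGN} O. Cheong, X. Goaoc and H.-S. Na, \emph{Geometric permutations of disjoint unit spheres}, Comput. Geom. 30 (2005), 253--270.

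\bibitem{CGG} \'E. Colin de Verdi\`ere, G. Ginot and X. Goaoc, \emph{Helly numbers of acyclic families}, Adv. Math. 253 (2014), 163--193.

\bibitem{Danzer} L. Danzer, \emph{\"Uber ein Problem aus der kombinatorischen Geometrie}, Arch. Math. 8 (1957), 347--351.

\bibitem{Dolnikov} V. L. Dol'nikov, \emph{A generalization of the ham sandwich theorem}, Math. Notes 52 (1992), 771--779.

\bibitem{GP} J. E. Goodman and R. Pollack, \emph{Hadwiger's transversal theorem in higher dimensions}, J. Amer. Math. Soc. 1 (1988), 301--309.

\bibitem{HCGY} J.-S. Ha, O. Cheong, X. Goaoc and J. Yang, \emph{Geometric permutations of non-overlapping unit balls revisited}, Comput. Geom. 53 (2016), 36--50; arXiv:1407.0795.

\bibitem{Hadwiger} H. Hadwiger, \emph{Ueber Eibereiche mit gemeinsamer Treffgeraden}, Portugal. Math. 16 (1957), 23--29.

\bibitem{Helly} E. Helly, \emph{\"Uber Mengen konvexer K\"orper mit gemeinschaftlichen Punkten}, Jahresber. Deutsch. Math.-Verein. 32 (1923), 175--176.

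\bibitem{HKL} A. Holmsen, M. Katchalski and T. Lewis, \emph{A Helly-type theorem for line transversals to disjoint unit balls}, Discrete Comput. Geom. 29 (2003), 595--602.

\bibitem{HM} A. Holmsen and J. Matou\v{s}ek, \emph{No Helly theorem for stabbing translates by lines in $\R^3$}, Discrete Comput. Geom. 31 (2004), 405--410.

\bibitem{JT} H. Jiang and M. Tancer, \emph{Non-acyclic spaces of line transversals}, arXiv:2606.23193 (2026).

\bibitem{KM} G. Kalai and R. Meshulam, \emph{A topological colorful Helly theorem}, Adv. Math. 191 (2005), 305--311.

\bibitem{MS} D. McGinnis and N. Sadovek, \emph{A necessary and sufficient condition for $k$-transversals}, Adv. Math. 490 (2026), Paper No. 110829. We refer to the version arXiv:2411.07241.

\bibitem{Montejano} L. Montejano, \emph{A new topological Helly theorem and some transversal results}, Discrete Comput. Geom. 52 (2014), 390--398.

\bibitem{PW} R. Pollack and R. Wenger, \emph{Necessary and sufficient conditions for hyperplane transversals}, Combinatorica 10 (1990), 307--311.

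\bibitem{Sadovek} N. Sadovek, \emph{On colorful generalizations of the Goodman--Pollack transversal problem}, arXiv:2604.19644 (2026).

\bibitem{Wenger} R. Wenger, \emph{A generalization of Hadwiger's transversal theorem to intersecting sets}, Discrete Comput. Geom. 5 (1990), 383--388.

\bibitem{ZV} R. T. \v{Z}ivaljevi\'c and S. T. Vre\'cica, \emph{An extension of the ham sandwich theorem}, Bull. London Math. Soc. 22 (1990), 183--186.

\end{thebibliography}

\end{document}
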